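\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{\mathrm{supp}}
\DeclareMathOperator{\Fix}{\mathrm{Fix}}
\DeclareMathOperator{\Cost}{\mathrm{Cost}}
\DeclareMathOperator{\Alt}{\mathrm{Alt}}
\DeclareMathOperator{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\act}{\curvearrowright}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
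\newtheorem{df}[thm]{Definition}
\newtheorem*{rmq}{Remark}

\title{The dense subgroups of full groups of ergodic equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a group to be dense in the full group of an ergodic probability measure-preserving (pmp) equivalence relation. It comes from a dichotomy: a weakly dense subgroup of $\Aut(X,\mu)$ either acts freely, or has an ergodic full group as an open subgroup of its uniform closure. In particular, ergodic full groups are exactly the weakly dense subgroups which are uniformly closed and connected. The main step is a measured version of Bochert's theorem on doubly transitive groups, which also applies to Bernoulli shifts and to actions on homogeneous spaces.
\end{abstract}

Let $(X,\mu)$ be a standard atomless probability space. A countable subgroup $\Gamma$ of $\Aut(X,\mu)$ has an orbit equivalence relation $\R_\Gamma$, whose full group $[\R_\Gamma]$ consists of all the automorphisms obtained by cutting elements of $\Gamma$ into pieces and gluing the pieces together. We want to know when this cutting and gluing can be carried out inside $\Gamma$ up to an arbitrarily small error, that is, when $\Gamma$ is dense in $[\R_\Gamma]$ for the uniform metric
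$$d_u(T,U)=\mu(\{x\in X: Tx\neq Ux\}).$$

The number of generators that a dense subgroup requires is known. After a question of Kechris \cite{Kec} and estimates by Kittrell and Tsankov \cite{KT} and by Matui \cite{Mat}, Le Maître \cite{LM14} proved that for an ergodic relation $\R$ this number is $\lfloor\Cost(\R)\rfloor+1$. His generators are built for the purpose, as are those of the later refinements \cite{LM18,CGLM}, and these constructions do not tell whether a given group is dense. On that problem there are two necessary conditions: a dense subgroup acts highly transitively on almost every class (Eisenmann and Glasner \cite[prop.~1.19]{EG}), and its action is totally non-free (Le Maître \cite{LM18}). Eisenmann and Glasner asked whether their condition characterizes density. It does not, for a simple reason given at the end of this paper, so one has to look for another criterion.

We find one in the weak topology of $\Aut(X,\mu)$. A group is weakly dense when it can move any finite partition approximately onto any other one with the same distribution. This is necessary for density in an ergodic full group, but a priori it gives no uniform approximation at all: a weakly dense group may act freely, and then its elements are at uniform distance $1$ from each other. Our main result says that a single nontrivial element with a non-null set of fixed points changes the picture completely. For $\Gamma\leq\Aut(X,\mu)$, let $\Gamma^\circ$ be the subgroup generated by the elements of $\Gamma$ whose set of fixed points has positive measure.

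\begin{thm}\label{weak}
Let $\Gamma$ be a weakly dense subgroup of $\Aut(X,\mu)$. Then either $\Gamma$ acts freely, or the uniform closure of $\Gamma^\circ$ is an ergodic full group. If $\Gamma$ is countable, this full group is $[\R_{\Gamma^\circ}]$.
\end{thm}

This gives the criterion we were after.

\begin{cor}\label{criterion}
Let $\R$ be a pmp ergodic equivalence relation. A countable subgroup $\Gamma\leq[\R]$ is uniformly dense in $[\R]$ iff $\Gamma$ is weakly dense in $\Aut(X,\mu)$ and $\Gamma^\circ$ generates $\R$.
\end{cor}

For instance, the central step of \cite{LM14} adds carefully positioned cycles to a dense subgroup of an ergodic hyperfinite full group. By corollary \ref{criterion}, any elements with supports of measure less than $1$ will do for this step, as long as the right equivalence relation is generated. We also get a description of Dye's ergodic full groups in which cutting and gluing no longer appear.

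\begin{cor}\label{intrinsic}
A subgroup of $\Aut(X,\mu)$ is an ergodic full group iff it is weakly dense, and closed and connected for the uniform topology.
\end{cor}

Theorem \ref{weak} is deduced from a result with a much weaker transitivity assumption. Roughly speaking, $\Gamma$ \emph{mixes pairs} if a suitable random element of $\Gamma$ sends two distinct points to two nearly independent points, even when they lie in the same orbit (cf. definition \ref{mix}). This is a measured form of double transitivity. A classical theorem of Bochert \cite{Boc} says that a finite doubly transitive group in which some nontrivial element moves a small proportion of the points contains the alternating group, and we prove the following analogue.

\begin{thm}\label{bochert}
Let $\Gamma\leq\Aut(X,\mu)$ be a countable group which mixes pairs and contains a nontrivial element whose support has measure less than $1/3$. Let $\mathcal B$ be the $\sigma$-algebra generated by the supports of the elements of $\Gamma$. Then $\Gamma^\circ$ is ergodic, and its uniform closure is
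$$\{T\in[\R_{\Gamma^\circ}]: \{x: Tx=gx\}\in\mathcal B\text{ for all }g\in\Gamma^\circ\}.$$
In particular, if the action of $\Gamma$ is totally non-free then $\Gamma^\circ$ is dense in $[\R_{\Gamma^\circ}]$.
\end{thm}

The constant $1/3$ cannot be replaced by anything larger than $1/2$. Mixing of pairs can be checked for familiar actions, and then weak density becomes a conclusion. For Bernoulli shifts, we obtain all the non-discrete closed groups lying between the acting group and its full group. Recall that if $\Lambda$ acts freely, the cocycle of $T\in[\R_\Lambda]$ is the map $c_T:X\to\Lambda$ given by $Tx=c_T(x)x$.

\begin{thm}\label{bernoulli}
Let $\Lambda$ be a countably infinite group whose nontrivial conjugacy classes are infinite, and let $\Lambda\act(X,\mu)$ be a nontrivial Bernoulli shift.
\begin{enumerate}[(i)]
\item For every non-discrete uniformly closed group $G$ with $\Lambda\leq G\leq[\R_\Lambda]$, there are a normal subgroup $N$ of $\Lambda$ and a $\Lambda$-invariant $\sigma$-algebra $\mathcal B$ such that
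$$G=\Lambda\cdot\{T\in[\R_N]: c_T\text{ is }\mathcal B\text{-measurable}\}.$$
\item Let $U\in[\R_\Lambda]$ satisfy $0<\mu(\supp U)<1/3$. Then $\la\Lambda,U\ra$ is dense in $[\R_\Lambda]$ iff the essential values of $c_U$ normally generate $\Lambda$ and the $\Lambda$-translates of $c_U$ generate the Borel $\sigma$-algebra.
\end{enumerate}
\end{thm}

Combining theorem \ref{bochert} with the work of Benoist and Quint, we also find smooth actions for which the additional element can be completely arbitrary.

\begin{thm}\label{homogeneous}
Let $L$ be a connected noncompact simple Lie group with trivial center, let $\Delta$ be a lattice of $L$ which is equal to its commensurator, and let $\mu$ be the invariant probability measure on $X=L/\Delta$. Let $\Lambda\leq L$ be finitely generated and Zariski dense. Then for every $U\in\Aut(X,\mu)$ such that $0<\mu(\supp U)<1/3$, the group $\la\Lambda,U\ra$ is weakly dense in $\Aut(X,\mu)$, and $\la\Lambda,U\ra^\circ$ is uniformly dense in an ergodic full group.
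\end{thm}

One may take for $\Delta$ the commensurator of any non-arithmetic lattice of $\mathrm{PSL}_2(\mathbb R)$ (cf. \cite[ch.~IX]{Mar}), and for $\Lambda$ a Schottky group.

The idea of shrinking supports by taking commutators with conjugates goes back to Bochert (see \cite{Sch} for a modern account). Babai, Beals and Seress \cite{BBS} used it with random conjugates to produce $3$-cycles in finite symmetric groups. Alekseev, Carderi, Thom and Tucker-Drob \cite{ACTT} used it for pmp actions, with the same threshold $1/3$, in their study of discrete subgroups of full groups. Section \ref{comm} follows these arguments. They only yield elements which mostly consist of $3$-cycles, with no control on where the cycles are. What is new is the way such elements are turned into prescribed $3$-cycles on prescribed sets, and the removal of the threshold for weakly dense groups.

Section \ref{defnot} fixes notation and defines mixing of pairs, section \ref{comm} produces approximate $3$-cycles, and section \ref{patterns} contains a lemma on alternating groups. Theorems \ref{bochert} and \ref{weak} are proved in section \ref{theproof}, and theorems \ref{bernoulli} and \ref{homogeneous} in section \ref{appl}.

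\section{Definitions and notations}\label{defnot}

Sets and maps are Borel, and null sets are neglected. The \textbf{support} of $g\in\Aut(X,\mu)$ is $\supp g=\{x:gx\neq x\}$, its complement is $\Fix g$, and we write $|g|=\mu(\supp g)$. The metric $d_u(g,h)=|g\inv h|$ is complete and bi-invariant. The \textbf{weak topology} is the Polish group topology for which $g_n\to g$ iff $\mu(g_nA\bigtriangleup gA)\to0$ for all $A$. Topological terms refer to $d_u$ unless the word weak is used.

A group $\Gamma\leq \Aut(X,\mu)$ \textbf{acts freely} if $|g|=1$ for all $g\neq 1$, that is, if $\Gamma^\circ$ is trivial. The subgroup $\Gamma^\circ$ is normal and its distinct cosets are at distance $1$ from each other. Hence $\overline{\Gamma^\circ}$ is open in $\overline\Gamma$, and $\overline\Gamma=\Gamma\cdot\overline{\Gamma^\circ}$. Following Vershik \cite{Ver}, we call the action \textbf{totally non-free} if the supports of the elements of $\Gamma$ generate the Borel $\sigma$-algebra.

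A subgroup $G$ of $\Aut(X,\mu)$ is a \textbf{full group} if it contains every automorphism which agrees with an element of $G$ on each piece of some countable partition of $X$. Full groups are closed. They are also connected, since the first return maps of $T$ to a continuously increasing family of sets form a path from $1$ to $T$. We need two more standard facts.

\begin{prop}[{\cite[prop.~3.12]{CLM}, \cite[prop.~5.1]{Dye}}]\label{facts}
Every ergodic full group is weakly dense in $\Aut(X,\mu)$. If $\R$ is a pmp ergodic equivalence relation, then $[\R]$ has no closed normal subgroup other than $\{1\}$ and $[\R]$.
\end{prop}

A measure on a group is \textbf{symmetric} if it is invariant under $\gamma\mapsto\gamma\inv$.

\begin{df}\label{mix}
A countable group $\Gamma\leq\Aut(X,\mu)$ \textbf{mixes pairs} if there is a sequence $(\nu_n)$ of finitely supported symmetric probability measures on $\Gamma$ such that for all $A,B\subseteq X$,
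\begin{equation}\tag{M1}
\int\big|\mu(\gamma\inv A\cap B)-\mu(A)\mu(B)\big|\,d\nu_n(\gamma)\longrightarrow0,
\end{equation}
and for all $A,B\subseteq X$, all $g\in\Gamma$ and all $C\subseteq\supp g$,
\begin{equation}\tag{M2}
\int\mu(\{x\in C:\gamma x\in A,\ \gamma gx\in B\})\,d\nu_n(\gamma)\longrightarrow\mu(C)\mu(A)\mu(B).
\end{equation}
\end{df}

By symmetry, $\gamma$ may be replaced by $\gamma\inv$ in both conditions. The \textbf{average} of a function of $\gamma$ will mean its integral against $\nu_n$, and limits of averages are taken as $n\to\infty$. Here is a convenient sufficient condition.

\begin{lem}\label{pointwise}
Let $(\nu_n)$ be finitely supported probability measures on $\Aut(X,\mu)$. Suppose that there are a conull set $X_0$ and a family $\mathcal F$ of bounded functions, dense in the real space $L^2(X,\mu)$, such that for all distinct $x,y\in X_0$ and all $f,f'\in\mathcal F$,
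$$\int f(\gamma x)f'(\gamma y)\,d\nu_n(\gamma)\longrightarrow\int f\,d\mu\int f'\,d\mu.$$
Then (M1) holds, and (M2) holds for every $g\in\Aut(X,\mu)$.
\end{lem}
\begin{proof}
Let $C\subseteq\supp g$. For $f,f'\in\mathcal F$, dominated convergence shows that the averages of
$$\int_Cf(\gamma x)f'(\gamma gx)\,d\mu(x)\quad\text{and}\quad\int_{B\times B}f(\gamma x)f'(\gamma y)\,d\mu(x)d\mu(y)$$
tend to $\mu(C)\int f\int f'$ and $\mu(B)^2\int f\int f'$ respectively. These are bilinear forms of norm at most $1$ on $L^2$, so the same holds for all $f,f'\in L^2$. The first limit gives (M2). The second, with $f=f'=1_A-\mu(A)$, gives (M1).
\end{proof}

\begin{lem}\label{separate}
Suppose that $\Gamma$ mixes pairs. Let $g\in\Gamma$ and let $S\subseteq X$ with $0<\mu(S)<1$. Then for almost every $x\in\supp g$ there is $\gamma\in\Gamma$ such that $x\in\gamma S$ and $gx\notin\gamma S$.
\end{lem}
\begin{proof}
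Let $C$ be the set of $x\in\supp g$ for which there is no such $\gamma$. With $A=S$ and $B=X\setminus S$, the left-hand side of (M2) is zero, so $\mu(C)=0$.
\end{proof}

The following theorem will only be used for theorem \ref{homogeneous}.

\begin{thm}[Benoist and Quint {\cite[section~1.1]{BQ}}]\label{bq}
Let $\Delta$ be a lattice in a real Lie group $L$, let $m$ be a finitely supported symmetric probability measure on $L$, and let $\Lambda$ be the group generated by its support. Suppose that the Zariski closure of $\Ad(\Lambda)$ is Zariski connected, semisimple and has no compact factor. Then for every $x\in L/\Delta$ there is a closed subgroup $H\supseteq\Lambda$ such that $\frac1n\sum_{k<n}m^{*k}*\delta_x$ converges to an $H$-invariant probability measure carried by $Hx$.
\end{thm}

\section{Commutators and approximate $3$-cycles}\label{comm}

We begin with a classical computation.

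\begin{lem}\label{commutator}
Let $g,h\in\Aut(X,\mu)$, let $I=\supp g\cap\supp h$ and let $c=[g,h]=ghg\inv h\inv$.
\begin{enumerate}[(i)]
\item The support of $c$ is contained in $I\cup gI\cup hI$.
\item If $x\in I$ satisfies $g^{\pm1}x\notin\supp h$ and $h^{\pm1}x\notin\supp g$, then the points $x,gx,hx$ are distinct and $c$ permutes them cyclically.
\item If $g$ does not preserve $\supp h$, then $c\neq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x\notin I\cup gI\cup hI$. If $h$ fixes $x$, then it also fixes $g\inv x$, since otherwise $g\inv x\in I$; hence $cx=x$. If $h$ moves $x$, then $x$ and $h\inv x$ lie in $\supp h\setminus I$, so $g$ fixes both and again $cx=x$. This proves (i). Under the assumptions of (ii), following the four letters of $c$ gives $c(x)=gx$, $c(gx)=hx$ and $c(hx)=x$, and $gx\neq hx$ because only the latter is in $\supp h$. Finally $\supp(ghg\inv)=g\supp h$, whence (iii).
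\end{proof}

Note that $|c^3|$ is the measure of the part of $\supp c$ which is not made of $3$-cycles.

\begin{prop}\label{approx}
Suppose that $\Gamma$ mixes pairs and contains a nontrivial element whose support has measure less than $1/3$. Then for every $\epsilon>0$ there is $c\in\Gamma$ such that $0<|c|<\epsilon$ and $|c^3|<\epsilon|c|$.
\end{prop}
\begin{proof}
Let $h\in\Gamma$ have support $S$ of measure $s\in(0,1)$. For $\gamma\in\Gamma$, put
$$h_\gamma=\gamma\inv h\gamma,\qquad I_\gamma=S\cap\gamma\inv S,\qquad c_\gamma=[h,h_\gamma].$$
By (M2), the average of $\mu(\{x\in S:\gamma x\in S,\gamma hx\notin S\})$ tends to $s^2(1-s)>0$. So by lemma \ref{commutator}(iii), the $\nu_n$-probability that $c_\gamma\neq1$ is bounded away from zero for large $n$. On the other hand $|c_\gamma|\leq3\mu(I_\gamma)$, and $\mu(I_\gamma)$ tends to $s^2$ in probability by (M1). Hence $s_0=\inf\{|g|:g\in\Gamma,g\neq1\}$ is at most $3s^2$. Letting $s$ tend to $s_0$ we get $s_0\leq3s_0^2$, and since $s_0<1/3$ this forces $s_0=0$.

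We may thus take $s<\min(1/10,\epsilon/30)$. Let $J_\gamma$ be the set of $x\in I_\gamma$ at which the assumption of lemma \ref{commutator}(ii) fails for $h$ and $h_\gamma$. It is the union of the four sets
$$\{x\in S:\gamma x\in S,\ \gamma h^{\pm1}x\in S\},\qquad\gamma\inv\{y\in S:\gamma\inv y\in S,\ \gamma\inv h^{\pm1}y\in S\}.$$
The average measure of each of them tends to $s^3$, while that of $I_\gamma$ tends to $s^2$. So there is $\gamma$ such that $\mu(J_\gamma)<5s\mu(I_\gamma)$. For $c=c_\gamma$ we have $|c|\leq 2s$, and lemma \ref{commutator} yields
$$|c|\geq\mu(I_\gamma\setminus J_\gamma)\geq\mu(I_\gamma)/2>0\quad\text{and}\quad\supp c^3\subseteq J_\gamma\cup hJ_\gamma\cup h_\gamma J_\gamma.$$
Therefore $|c^3|<15s\mu(I_\gamma)\leq30s|c|$.
\end{proof}

\section{Patterns and associated alternating groups}\label{patterns}

Let $(x_0,x_1,x_2)$ be a cycle of some $c\in\Gamma$, and let $E$ be a finite subset of $\Gamma$. For $u\in E$, the conjugate $ucu\inv$ has the cycle $(ux_0,ux_1,ux_2)$, and the way these cycles overlap is dictated by the stabilizers of the $x_i$. We show here that words in the conjugates can recognize this overlap.

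\begin{df}
Let $E$ be a finite set. A \textbf{pattern} $P$ over $E$ consists of a nonempty subset $D\subseteq E$ and three equivalence relations $(\sim_i)_{i\in\Z/3\Z}$ on $D$ whose join has a single class. The \textbf{rotations} of $P$ are the patterns obtained by adding a constant to the indices $i$.
\end{df}

Given a pattern $P$, let $\Omega_P$ be the disjoint union of the three quotients $D/{\sim_i}$, and let $[u]_i\in\Omega_P$ be the $\sim_i$-class of $u\in D$. Let $\mathbb F(E)$ be the free group with basis $(a_u)_{u\in E}$, and define a homomorphism $\rho_P:\mathbb F(E)\to\Alt(\Omega_P)$ by
$$\rho_P(a_u)=\left\{\begin{array}{ll}\text{the $3$-cycle }([u]_0,[u]_1,[u]_2)&\text{if }u\in D,\\1&\text{otherwise.}\end{array}\right.$$
Recall that a family of $3$-cycles whose supports form a connected hypergraph covering a set generates the (finitary) alternating group of this set. So $\rho_P$ is onto.

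\begin{prop}\label{select}
Let $P$ be a pattern over $E$ with $|\Omega_P|\geq5$, and let $\sigma\in\Alt(\Omega_P)$. Then there is $w\in\mathbb F(E)$ such that $\rho_P(w)=\sigma$, and $\rho_Q(w)=1$ for every pattern $Q$ over $E$ which is not a rotation of $P$.
\end{prop}
\begin{proof}
Let us first check that if $\ker\rho_Q\subseteq\ker\rho_P$, then $Q$ is a rotation of $P$. In this case $\Alt(\Omega_Q)$ surjects onto $\Alt(\Omega_P)$, so it is not solvable, hence it is simple. The surjection is thus an isomorphism, which takes $\rho_Q(a_u)$ to $\rho_P(a_u)$ for all $u$. In particular $P$ and $Q$ have the same set $D$, and $|\Omega_P|=|\Omega_Q|$. Since this isomorphism takes a $3$-cycle to a $3$-cycle, it is induced by a bijection $\theta:\Omega_Q\to\Omega_P$ (the exceptional automorphisms of $\Alt(6)$ do not preserve $3$-cycles). For each $u\in D$ there is then $r_u\in\Z/3\Z$ such that $\theta([u]_i)=[u]_{i+r_u}$ for all $i$. If $u\sim_iv$ in $Q$, then $r_u=r_v$. So $r_u$ is a constant $r$, and $u\sim_iv$ in $Q$ iff $u\sim_{i+r}v$ in $P$, as claimed.

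We conclude as in Hall's lemma on simple quotients \cite{Hal}. If $Q$ is not a rotation of $P$, then $\rho_P(\ker\rho_Q)$ is a nontrivial normal subgroup of $\Alt(\Omega_P)$, so it is the whole group. If two normal subgroups of $\mathbb F(E)$ map onto the perfect group $\Alt(\Omega_P)$, so does their intersection, because it contains their commutator. As there are finitely many patterns, the intersection of all these kernels maps onto $\Alt(\Omega_P)$.
\end{proof}

\section{Proof of the main theorems}\label{theproof}

We first prove theorem \ref{bochert}. Let $\Gamma$ be as in its statement, and fix $h_0\in\Gamma$ with $0<|h_0|<1/3$.

If $S$ is a $\Gamma^\circ$-invariant set, then so are all its $\Gamma$-translates. Lemma \ref{separate} applied to $g=h_0$ then shows that $\mu(S)\in\{0,1\}$. So $\Gamma^\circ$ is ergodic.

Let $\pi:X\to Y$ be the factor map associated with the $\Gamma$-invariant $\sigma$-algebra $\mathcal B$. Lemma \ref{separate} applied to $S=\supp h_0$ shows that $\pi$ is injective on almost every orbit. Thus the support of each $g\in\Gamma$ in $X$ is the preimage of its support in $Y$. The action on $Y$ is therefore faithful and totally non-free, it mixes pairs, and it gives the same subgroup $\Gamma^\circ$. The space $Y$ has no atom, since otherwise it would be finite by ergodicity, and then a point by (M1). Finally, the full group of $\Gamma^\circ\act Y$ lifts isometrically onto the group described in the theorem.

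So we may assume that the action on $X$ is totally non-free. Let $G=\overline{\Gamma^\circ}$. We have to show that $G=[\R_{\Gamma^\circ}]$, and the key is the following proposition.

\begin{prop}\label{key}
Let $g,k\in\Gamma$ be such that $F=\Fix g\cap\Fix k$ has positive measure, and let $Z\subseteq X$ be such that $Z$, $gZ$ and $kZ$ are pairwise disjoint. For $A\subseteq Z$, let $\tau_A$ be the automorphism which has the cycle $(x,gx,kx)$ for every $x\in A$ and fixes all other points. Then $\tau_Z\in G$.
\end{prop}

\begin{proof}
We will prove a local statement.

\begin{claim}
For every $\eta>0$ and every non-null $B\subseteq Z$, there are a non-null $A\subseteq B$ and $W\in\Gamma^\circ$ such that $d_u(W,\tau_A)<4\eta\mu(A)$.
\end{claim}

This is enough. Indeed, for fixed $\eta$, a maximal disjoint family $(A_j)$ of sets as in the claim is a countable partition of $Z$. Since $\tau_Z$ is the limit of the products $\tau_{A_1}\cdots\tau_{A_j}$ and $d_u$ is bi-invariant, we get $d_u(\tau_Z,\Gamma^\circ)\leq4\eta$.

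\medskip
\noindent\emph{Step 1: choice of a word.} By total non-freeness, there are a finite set $E\subseteq\Gamma$ containing $1,g,k,g\inv k$ and a set $B_0$ in the algebra generated by the supports of the elements of $E$ such that
\begin{equation}\label{B0}
\mu(B_0\setminus B)<\eta\,\mu(B_0\cap B).
\end{equation}
Intersecting $B_0$ with the supports of $g$, $k$ and $g\inv k$, which all contain $B$, we may assume that $x,gx,kx$ are distinct for all $x\in B_0$. There is a family $\mathcal S$ of subsets of $E$ such that
$$B_0=\{x\in X:\{u\in E:ux=x\}\in\mathcal S\}.$$
Say that a pattern over $E$ is \textbf{marked} if $1,g,k\in D$ and
\begin{enumerate}[(a)]
\item the $\sim_0$-class of $1$ belongs to $\mathcal S$,
\item the elements $1,g,k$ are pairwise $\sim_0$-inequivalent,
\item the elements $1,g,k$ are all $\sim_1$-equivalent.
\end{enumerate}
If $P$ is marked, then $|\Omega_P|\geq5$ by (b), and (b) and (c) prevent its two nontrivial rotations from being marked. Apply proposition \ref{select} to each marked $P$ and to the $3$-cycle $\sigma_P=([1]_0,[g]_0,[k]_0)$, and let $w$ be the product of the resulting words. Then $\rho_P(w)=\sigma_P$ when $P$ is marked, and $\rho_Q(w)=1$ when no rotation of $Q$ is marked.

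\medskip
\noindent\emph{Step 2: evaluation of the word.} Let $c\in\Gamma^\circ$ have support $S$, and let $W\in\Gamma^\circ$ be the image of $w$ under the substitution $a_u\mapsto ucu\inv$. Its support is contained in $ES$. Call $x\in S$ \textbf{isolated} if $Ex\cap Ey=\emptyset$ for all $y\in S\setminus\{x\}$, and \textbf{good} if $c^3x=x$ and $x,cx,c^2x$ are isolated. Let $S'$ be the set of points of $S$ which are not good. If $x$ is not isolated, then $tx\in S\setminus\{x\}$ for some $t\in E\inv E$, so
\begin{equation}\label{bad}
\mu(S')\leq|c^3|+3\sum_{t\in E\inv E}\mu(\{x\in\supp t:x\in S,\ tx\in S\}).
\end{equation}

Let $x$ be good and put $x_i=c^ix$. By isolation, the sets $Ex_0,Ex_1,Ex_2$ are disjoint, and for $u\in E$ their union meets $\supp(ucu\inv)=uS$ exactly in the cycle $(ux_0,ux_1,ux_2)$. Write $u\sim_iv$ when $ux_i=vx_i$. Every class $D\subseteq E$ of the join of these three relations gives a pattern $Q$, and $[u]_i\mapsto ux_i$ identifies $\Omega_Q$ with $Dx_0\cup Dx_1\cup Dx_2$. As $D$ varies, these sets partition $Ex_0\cup Ex_1\cup Ex_2$. On each of them $ucu\inv$ acts as $\rho_Q(a_u)$, so $W$ acts as $\rho_Q(w)$.

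Only the class containing $1$ can give a pattern with a marked rotation. Call its pattern $P(x)$. The rotations of $P(x)$ are $P(x)$, $P(cx)$ and $P(c^2x)$, and $P(x)$ is marked iff $x$ belongs to
$$A_0=\{x\in S\setminus S':x\in B_0,\ cx\in F\}.$$
So on $E(S\setminus S')$, the automorphism $W$ has the cycle $(x,gx,kx)$ for every $x\in A_0$ and fixes all other points. With $A=A_0\cap B$, we obtain
\begin{equation}\label{error}
d_u(W,\tau_A)\leq|E|\,\mu(S')+3\mu(A_0\setminus B).
\end{equation}

\medskip
\noindent\emph{Step 3: choice of $c$.} Let $\beta=\mu(B_0\cap B)\mu(F)>0$. Choose $\epsilon\in(0,1)$ so small that $\delta=(1+3|E|^2)\epsilon$ satisfies
\begin{equation}\label{small}
|E|\delta+3\eta\beta<4\eta(\beta-\delta).
\end{equation}
Proposition \ref{approx} gives $c_0\in\Gamma$ with $0<s=|c_0|<\epsilon$ and $|c_0^3|<\epsilon s$. We apply step 2 to $c=\gamma c_0\gamma\inv$, and average over $\gamma$.

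Since $S=\gamma\supp c_0$, condition (M2) for $\gamma\inv$ shows that the average of the term indexed by $t$ in \eqref{bad} tends to $|t|s^2$. So the upper limit of the average of $\mu(S')$ is at most $\delta s$. Next, for every $B'\subseteq X$,
$$\mu(\{x\in S:x\in B',\ cx\in F\})=\mu(\{y\in\supp c_0:\gamma y\in B',\ \gamma c_0y\in F\}),$$
and by (M2) the average of this quantity tends to $s\mu(B')\mu(F)$. Taking $B'=B_0\cap B$, we see that the lower limit of the average of $\mu(A)$ is at least $(\beta-\delta)s$. Taking $B'=B_0\setminus B$ and using \eqref{B0} and \eqref{error}, we see that the upper limit of the average of $d_u(W,\tau_A)$ is at most $(|E|\delta+3\eta\beta)s$. By \eqref{small}, some $\gamma$ satisfies $d_u(W,\tau_A)<4\eta\mu(A)$. In particular $\mu(A)>0$, and the claim is proved.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{bochert}]
If $\tau^3=1$, a \textbf{piece} of $\tau$ is an automorphism which equals $\tau$ on a $\tau$-invariant set and is the identity elsewhere. Call $\tau$ \textbf{hereditary} if all its pieces belong to $G$. The elements $\tau_Z$ of proposition \ref{key} are hereditary, and so are the pieces and the $G$-conjugates of hereditary elements.

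Fix a countable $\Gamma$-invariant algebra $\mathcal A$ of sets which separates points. Let $\mathcal C$ be the smallest family which contains all the elements $\tau_Z$ of proposition \ref{key} with $Z\in\mathcal A$, and is stable under the following two operations: conjugating one element by another, and taking the piece of $\tau$ on $A\cup\tau A\cup\tau^2A$ for $A\in\mathcal A$. It is a countable family of hereditary elements. For a $\Gamma^\circ$-orbit $\Omega$, let $\mathcal T_\Omega$ be the set of $3$-cycles of $\Omega$ which are a cycle of some element of $\mathcal C$. We show that for almost every $\Omega$, every $3$-cycle of $\Omega$ is in $\mathcal T_\Omega$.

Let $g\in\Gamma$ with $|g|<1$. By proposition \ref{approx} there is $h\in\Gamma$ with $0<|h|<1-|g|$. For almost every $x\in\supp g$, lemma \ref{separate} provides a conjugate $k$ of $h$ whose support contains $x$ but not $gx$. Then $x,gx,kx$ are distinct, and $\Fix g\cap\Fix k$ has positive measure. Choosing $Z\in\mathcal A$ which contains $x$ and such that $Z,gZ,kZ$ are disjoint, we get $(x,gx,kx)\in\mathcal T_\Omega$, where $\Omega$ is the orbit of $x$. As such elements $g$ generate $\Gamma^\circ$, the supports of the members of $\mathcal T_\Omega$ form a connected hypergraph covering $\Omega$. So $\mathcal T_\Omega$ generates the finitary alternating group of $\Omega$.

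Now let $t,t'\in\mathcal T_\Omega$ be cycles of $\tau,\tau'\in\mathcal C$. Since $\mathcal A$ separates points, we may replace $\tau'$ by a piece in $\mathcal C$ which still has the cycle $t'$ and fixes the points of $t$ that are not in $t'$. Then $t'tt'^{-1}$ is a cycle of $\tau'\tau\tau'^{-1}\in\mathcal C$. So $\mathcal T_\Omega$ is invariant under conjugation by the group it generates. As $\Gamma^\circ$ is ergodic, $\Omega$ is infinite, and $\mathcal T_\Omega$ therefore contains all the $3$-cycles.

Finally, let $\tau\in[\R_{\Gamma^\circ}]$ with $\tau^3=1$. Enumerate $\mathcal C$ and sort the cycles of $\tau$ according to the first element of $\mathcal C$ in which they occur. This writes $\tau$ as a convergent product of disjointly supported pieces of elements of $\mathcal C$, so $\tau\in G$. Such elements generate a nontrivial normal subgroup of $[\R_{\Gamma^\circ}]$, which is dense by proposition \ref{facts}. Hence $G=[\R_{\Gamma^\circ}]$.
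\end{proof}

To deduce theorem \ref{weak}, we need to make a small set of fixed points grow.

\begin{prop}\label{boost}
Let $\Gamma$ be weakly dense, and let $h\in\Gamma$ be such that $f=\mu(\Fix h)$ lies in $(0,2/3]$. Then there is a nontrivial $c\in\Gamma$ with $\mu(\Fix c)>5f/4$.
\end{prop}
\begin{proof}
Let $S=\supp h$, and note that $\mu(S)>f/3$. We first find $D\subseteq S$ such that
$$\mu(D)=f/3\quad\text{and}\quad0<\mu(D\setminus hD)<f/24.$$
By Rokhlin's lemma, the restriction of $h$ to $S$ is a uniform limit of transformations of $S$ with finite orbits. These have invariant sets of measure $f/3$, which gives $D$ satisfying the upper bound. If this set is $h$-invariant, remove from it a very small non-null set $V$ with $hV\cap V=\emptyset$, and add a set $V'\subseteq S\setminus D$ of the same measure. For the new set $D$ we have $hV\subseteq D\setminus hD\subseteq hV\cup V'$, so both bounds hold.

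For $\sigma\in\Aut(X,\mu)$, put $h_\sigma=\sigma h\sigma\inv$ and $I_\sigma=S\cap\sigma S$, and consider the conditions
$$\mu(I_\sigma\cup hI_\sigma\cup h_\sigma I_\sigma)<1-5f/4\quad\text{and}\quad\mu(h\sigma S\setminus\sigma S)>0.$$
They define a weakly open set. To see that it is nonempty, let $\sigma$ be an involution which exchanges $D$ with a subset of $\Fix h$ and fixes all other points. Then $I_\sigma=S\setminus D$ is fixed pointwise by $\sigma$ and has measure $1-4f/3$. We have $hI_\sigma\setminus I_\sigma=D\setminus hD$ and $h_\sigma I_\sigma\setminus I_\sigma=\sigma(D\setminus hD)$, which gives the first condition. The second holds because $D\setminus hD\subseteq h\sigma S\setminus\sigma S$.

So both conditions hold for some $\sigma\in\Gamma$, and by lemma \ref{commutator} we can take $c=[h,h_\sigma]$.
\end{proof}

\begin{proof}[Proof of theorem \ref{weak}]
Suppose first that $\Gamma$ is countable, weakly dense and does not act freely. Iterating proposition \ref{boost}, we find a nontrivial element whose support has measure less than $1/3$. The $\sigma$-algebra generated by the supports is $\Gamma$-invariant, hence $\Aut(X,\mu)$-invariant by weak density. Being nontrivial, it is the whole Borel $\sigma$-algebra.

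It remains to check that $\Gamma$ mixes pairs. Take $X=[0,1)$, and let $m_n$ be the uniform measure on the finite group which permutes the $2^n$ dyadic intervals of length $2^{-n}$ by translations. Two distinct points eventually lie in distinct intervals, so lemma \ref{pointwise} applies to $(m_n)$, with $\mathcal F$ the set of dyadic step functions. Now the integrands in (M1) and (M2) are weakly continuous in $\gamma$, and they are continuous in the sets $A,B,C$ uniformly in $\gamma$. So only countably many of them need to be considered, and we enumerate those. Replace each atom $\gamma$ of $m_n$ by an element of $\Gamma$ so close to it that the first $n$ integrands change by less than $1/n$, both at $\gamma$ and at $\gamma\inv$. Symmetrizing the resulting measures gives the required sequence $(\nu_n)$. By theorem \ref{bochert}, $\overline{\Gamma^\circ}$ is the ergodic full group $[\R_{\Gamma^\circ}]$.

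If $\Gamma$ is uncountable, every countable subset of $\overline{\Gamma^\circ}$ is contained in $\overline{\Lambda^\circ}$ for some countable weakly dense $\Lambda\leq\Gamma$ which does not act freely. Each such $\overline{\Lambda^\circ}$ is an ergodic full group, hence so is $\overline{\Gamma^\circ}$.
\end{proof}

\begin{proof}[Proof of corollaries \ref{criterion} and \ref{intrinsic}]
If $\Gamma$ is dense in $[\R]$, it is weakly dense by proposition \ref{facts}. Moreover $\overline{\Gamma^\circ}$ is an open subgroup of the connected group $[\R]$, so $\Gamma^\circ$ is dense and thus generates $\R$. The converse is theorem \ref{weak}.

If $G$ is weakly dense, closed and connected, then $G=G^\circ$ is nontrivial, so it is an ergodic full group by theorem \ref{weak}. The converse was recalled in section \ref{defnot}.
\end{proof}

\section{Applications and examples}\label{appl}

\begin{proof}[Proof of theorem \ref{bernoulli}]
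Let $\Gamma$ be a countable group with $\Lambda\leq\Gamma\leq[\R_\Lambda]$. Centralizers of nontrivial elements have infinite index in $\Lambda$, and a group is never covered by finitely many cosets of subgroups of infinite index \cite{Neu}. So there is a sequence $\gamma_n\to\infty$ in $\Lambda$ such that $\gamma_n\lambda\gamma_n\inv$ and $\gamma_n\inv\lambda\gamma_n$ tend to infinity for every $\lambda\neq1$. Bernoulli shifts are mixing of all orders, so for $\lambda\neq1$ and $\gamma=\gamma_n^{\pm1}$,
$$\mu(C\cap\gamma\inv A\cap\lambda\inv\gamma\inv B)\longrightarrow\mu(C)\mu(A)\mu(B).$$
Splitting $C\subseteq\supp g$ according to the values of $c_g$, we get (M2) for $\nu_n=\frac12(\delta_{\gamma_n}+\delta_{\gamma_n\inv})$. Condition (M1) follows from mixing. Thus $\Gamma$ mixes pairs.

Let $N=\Lambda\cap\Gamma^\circ$, a normal subgroup of $\Lambda$. If $\lambda$ is an essential value of $c_g$ for some $g\in\Gamma$, then $\lambda\inv g\in\Gamma^\circ$. So $\Gamma=\Lambda\Gamma^\circ$, and the elements of $\Gamma^\circ$ have $N$-valued cocycles, whence $\R_{\Gamma^\circ}=\R_N$. Since $\{c_g=\lambda\}=\Fix(\lambda\inv g)$, all these cocycles are measurable for the $\sigma$-algebra $\mathcal B$ of theorem \ref{bochert}. If $\Gamma$ contains a nontrivial element with support of measure less than $1/3$, that theorem now gives
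$$\overline\Gamma=\Lambda\cdot\overline{\Gamma^\circ}=\Lambda\cdot\{T\in[\R_N]:c_T\text{ is }\mathcal B\text{-measurable}\}.$$

For (i), take $\Gamma$ dense in $G$. For (ii), take $\Gamma=\la\Lambda,U\ra$. Under the two conditions we get $N=\Lambda$ and $\mathcal B$ is the Borel $\sigma$-algebra, so $\Gamma$ is dense. Conversely, the cocycle of every element of $\overline\Gamma$ is measurable with respect to the translates of $c_U$, and is constant modulo the normal closure of the essential values of $c_U$. So both conditions are necessary.
\end{proof}

\begin{proof}[Proof of theorem \ref{homogeneous}]
Let $m$ be the uniform measure on a finite symmetric generating set of $\Lambda$, let $\nu_n=\frac1n\sum_{k<n}m^{*k}$, and let $\mathfrak l$ be the Lie algebra of $L$. Nontrivial elements of $L$ have null sets of fixed points, so the set $X_0$ of points with infinite $\Lambda$-orbit is conull. For $x\in X_0$, the Lie algebra of the group $H$ in theorem \ref{bq} is an ideal of $\mathfrak l$ by Zariski density. It is nonzero, since a countable orbit with an invariant probability measure is finite. So $\nu_n*\delta_x\to\mu$.

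Now let $x=a\Delta$ and $y=b\Delta$ be distinct points of $X_0$, and apply theorem \ref{bq} to the diagonal copy of $\Lambda$ in $L\times L$ and to the point $(x,y)$. The Lie algebra $\mathfrak h$ of $H$ is invariant under the diagonal action of $\Ad(L)$. Both marginals of the limit measure are $\mu$, so both projections of $\mathfrak h$ are nonzero, hence equal to $\mathfrak l$. Therefore $\mathfrak h$ is either $\mathfrak l\oplus\mathfrak l$ or the graph of an automorphism of $\mathfrak l$. In the second case this automorphism commutes with $\Ad(L)$, so it is the identity, and $H$ is the diagonal copy of $L$ because $L$ has trivial center. The stabilizer $a\Delta a\inv\cap b\Delta b\inv$ of $(x,y)$ is then a lattice of $L$. So $a\inv b$ commensurates $\Delta$, which gives $x=y$, a contradiction. We conclude that
\begin{equation}\label{twopoint}
\nu_n*\delta_{(x,y)}\longrightarrow\mu\otimes\mu\quad\text{for all distinct }x,y\in X_0.
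\end{equation}
By lemma \ref{pointwise}, applied to compactly supported continuous functions, $\Gamma=\la\Lambda,U\ra$ mixes pairs.

Let $\kappa$ be the relatively independent self-joining of $\mu$ over the $\sigma$-algebra $\mathcal B$ generated by the supports. Its restriction $\kappa'$ to the complement of the diagonal is $\Lambda$-invariant and carried by $X_0\times X_0$, so it is a multiple of $\mu\otimes\mu$ by \eqref{twopoint}. But it gives measure zero to $\supp U\times\Fix U$, so $\kappa'=0$. This means that the action of $\Gamma$ is totally non-free. Theorem \ref{bochert} and proposition \ref{facts} finish the proof.
\end{proof}

We end with three examples which explain the form of the statements.

\begin{rmq}
Let $X=(\Z/2\Z)^\N$ with its Haar measure, and let $\Gamma$ be the union of the affine groups $\mathrm{AGL}_n(\Z/2\Z)$, each acting on the first $n$ coordinates. These finite groups are doubly transitive, so $\Gamma$ mixes pairs by lemma \ref{pointwise}. Transvections have supports of measure $1/2$. But the fixed points of a nontrivial element form a proper affine subspace or the empty set, so no support is smaller and $\Gamma$ is discrete. The best constant in theorem \ref{bochert} thus lies between $1/3$ and $1/2$; we have not determined it.
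\end{rmq}

\begin{rmq}
Condition (M2) cannot be dropped. Let a countable dense subgroup of an ergodic full group act diagonally on $X\times X$. This action satisfies (M1) and has nontrivial elements with arbitrarily small supports. However, every element of the closure has a set of fixed points of the form $F\times F$, so the conclusion of theorem \ref{bochert} fails.
\end{rmq}

\begin{rmq}
Let $X\to Y$ be a non-injective factor map between free ergodic $\Z$-actions. A countable dense subgroup of the full group on $Y$ lifts to a subgroup of the full group on $X$ which is highly transitive on almost every class. The lift preserves a nontrivial proper $\sigma$-algebra, so it is not even weakly dense. High transitivity therefore does not characterize density, even for ergodic relations. We do not know whether it does among groups which are non-discrete and totally non-free.
\end{rmq}

\end{document}
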